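# The Giroux correspondence for real contact 3-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the real Giroux correspondence conjectured by Öztürk and Salepci. On a closed 3-manifold with an orientation-preserving involution, real contact structures up to equivariant isotopy correspond bijectively to real open books up to equivariant isotopy and positive real stabilization. We deduce a Giroux correspondence for non-coorientable contact structures and an equivariant version of Harer's conjecture on fibered links.

## 1. Introduction

Throughout, $M$ is a closed connected oriented 3-manifold and $\tau\neq\mathrm{id}$ is a smooth orientation-preserving involution. Its fixed set $F$ is a link, possibly empty. A function, form or vector field is *even* if $\tau$ preserves it and *odd* if $\tau$ negates it.

A *real contact structure* is the cooriented kernel of an odd positive contact form. A *real open book* is an open book $(B,\theta)$ with $\theta\circ\tau=-\theta$. Its pages $0$ and $\pi$ are invariant and are called the *real pages*.

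A *positive real stabilization* plumbs positive Hopf bands along properly embedded arcs in one of three ways:

- **axial:** along an arc of $F$ in a real page;
- **crossing:** along an invariant arc in a real page that meets $F$ in one point;
- **paired:** along disjoint arcs $a$ and $\tau a$ in the pages $\pm\pi/2$.

These are the stabilizations of [OS2], where they are sorted into nine types. Negative real stabilizations use negative Hopf bands.

### Previous results

Without an involution, the correspondence between contact structures and open books is due to Giroux [Gi2]. Detailed proofs are in [BHH, LV1, LSV], and the version with convex boundary is due to Honda, Kazez and Matić [HKM].

Öztürk and Salepci [OS2] proved that every real open book supports a real contact structure, unique up to equivariant isotopy, and that every real contact structure arises in this way. Cengiz and Öztürk [CO] proved that every $(M,\tau)$ carries a real contact structure. Uniqueness of the supporting real open book up to stabilization, and with it the real Giroux correspondence, was conjectured in [OS2]. To our knowledge it has remained open.

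### New results

**Theorem A.** *Two real open books on $(M,\tau)$ support equivariantly isotopic real contact structures if and only if they become equivariantly isotopic after finitely many positive real stabilizations of each. Hence there is a bijection*
$$\frac{\{\text{real open books}\}}{\text{equivariant isotopy, positive real stabilization}}\ \longrightarrow\ \frac{\{\text{real contact structures}\}}{\text{equivariant isotopy}}.$$
*If each component of $F$ meets the two bindings in the same nonzero number of points, then paired stabilizations suffice.*

A non-coorientable contact structure lifts to a real one on its coorientation double cover, where $\tau$ is free. A real open book on this cover descends to a decomposition whose pages are indexed by $[0,\pi]$, the two end pages being one-sided. Theorem A therefore classifies positive non-coorientable contact structures by such decompositions, up to isotopy and positive Hopf plumbing on two-sided pages.

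Giroux and Goodman [GG] used Giroux's theorem to prove Harer's conjecture on fibered links. We obtain its equivariant version.

**Theorem B.** *Let $M$ be an integral homology sphere with $F\neq\emptyset$. Any two real open books on $(M,\tau)$ become equivariantly isotopic after positive and negative real stabilizations. In particular, every real open book of $(S^3,\mathrm{conj})$ is obtained from the disc by equivariant plumbing and deplumbing of Hopf bands.*

In §7 we also settle the question about $S^1\times S^2$ left open in [CO].

### Method

We cut $M$ along an invariant convex surface into two halves exchanged by $\tau$. A partial open book on one half can be doubled to a real open book on $M$ (§3). The main work is to show that the stable class of the double does not depend on the surface (§§4–6). Comparing open books by moving convex surfaces across contact handles is an idea from [BHH, LV1, LSV].

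Besides standard convex surface theory [Gi1, Ho1], the proof uses two non-equivariant theorems, stated below as Theorems RG and BD.

## 2. Real stabilization preserves the contact structure

We write a real open book as $\theta=\arg h$, where $h=f+ig\colon M\to\mathbb C$ has $f$ even and $g$ odd. Here $0$ is a regular value, $B=h^{-1}(0)\ne\emptyset$, and $\arg h$ has no critical points. The map $h$ is unique up to a positive even factor. A path of such maps gives an equivariant isotopy of open books.

For a 1-form $\alpha$ put
$$\{\alpha,h\}=(f\,dg-g\,df)\wedge d\alpha+\alpha\wedge df\wedge dg=|h|^3\,d(\alpha/|h|)\wedge d\theta. \tag{1}$$
A contact form is *adapted* to $h$ if $\{\alpha,h\}>0$ on $M$; compare the ideal Giroux forms of [Gi3]. Multiplying $\alpha$ and $h$ by the same positive function preserves this condition. A form that is positive on $B$ and has $d\alpha>0$ on the pages is adapted once $|h|$ is made constant outside a thin tube around $B$.

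The form $\alpha_K=\alpha+K|h|\,\sigma(|h|)\,d\theta$ satisfies $\{\alpha_K,h\}=\{\alpha,h\}$ and
$$\alpha_K\wedge d\alpha_K=\alpha\wedge d\alpha+K\frac{\sigma(|h|)}{|h|}\{\alpha,h\}+K\sigma'(|h|)\,\alpha\wedge df\wedge dg. \tag{2}$$
Take $\sigma$ nondecreasing, with $\sigma(s)=s$ near $0$ and $\sigma$ constant outside a small interval. Applied to a linear path of forms with $K$ large, (2) shows that the odd contact forms adapted to $h$ form a path-connected set. So any of them represents the supported real contact structure $\xi(h)$.

### The local model

Let $a$ be an invariant arc in the page $\pi$. Choose an equivariant collar of $\{g=0\}$ with fibers tangent to $\{f=0\}$. Parametrize a neighborhood of $a$ in $\{g=0\}$ equivariantly by a large disc in the $(x,y)$-plane, so that $a=[-1,1]\times\{0\}$ and $B=\{x^2-y^2=1\}$.

After rescaling $h$, we have $h=x^2-y^2-1+iw$, where $w$ is a collar coordinate. The isotopy $f+isg$, $s\geq1$, makes the range of $w$ as large as we like. Put $\zeta=x+iy$ and $z=2xy-w$. We obtain a chart containing $\{|\zeta|\le3,\ |z|\le1\}$ in which
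$$h=\zeta^2-(1+iz),\qquad \tau(\zeta,z)=(\pm\bar\zeta,-z).$$
The sign is $+$ in the axial case and $-$ in the crossing case. We choose the sign of $y$ so that the chart is positively oriented.

For the page $0$, use $-h$. For a paired stabilization, use $ih$ to get a chart disjoint from its image under $\tau$, and mirror every modification.

Fix a cutoff $\chi(|\zeta|)$ equal to $1$ for $|\zeta|\le2$ and to $0$ for $|\zeta|\ge3$. Put
$$h_{\rho,\phi}=\zeta^2-(1+iz)\bigl(1-\chi+\chi\,\rho(z)e^{i\phi(z)}\bigr).$$
Here $\rho(-z)=\rho(z)$, $0<\rho\le1$, and $\rho=1$ for $|z|\ge1$. The function $\phi$ is either $0$ or a *step*: a nondecreasing function that vanishes for $z\le-1$ and satisfies $\phi(z)+\phi(-z)=2\pi$.

For $\alpha_0=dz+\frac12(x\,dy-y\,dx)$ and $f+ig=\zeta^2+\gamma(z)$, direct computation gives the following multiples of $dx\wedge dy\wedge dz$:
$$\{\alpha_0,\zeta^2+\gamma\}=4|\zeta|^2+\operatorname{Im}(\bar\gamma\gamma'),\qquad \alpha_0\wedge df\wedge dg\ge(4-|\gamma'|)\,|\zeta|^2. \tag{3}$$

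Each $h_{\rho,\phi}$ is a real open book. For $|\zeta|\le2$ this follows from (3), since $\operatorname{Im}(\bar\gamma\gamma')=\rho^2\bigl(1+(1+z^2)\phi'\bigr)>0$. For $|\zeta|\ge2$ and $|z|\le1$, the term $\zeta^2$ dominates, so $\arg h_{\rho,\phi}$ increases with $\arg\zeta$.

All the $h_{\rho,0}$ are isotopic to $h$. When $\phi$ is a step, the two strands of the binding gain a positive crossing, and $h_{\rho,\phi}$ is the positive Hopf plumbing along $a$. A negatively oriented chart gives the negative plumbing.

In the crossing case, $F$ is the $y$-axis. Along it, $h=-y^2-1$ is replaced by $-y^2+\rho(0)$ for $|y|\le 2$. So **a crossing stabilization adds two points to $B\cap F$**, both on the component met by $a$.

**Lemma 2.1.** *Positive real stabilization preserves $\xi(h)$ up to equivariant isotopy.*

This is indicated in a remark in [OS2]. We give a direct proof.

*Proof.* Let $\rho_*$ be as above, except that $\rho_*=z^2$ near $0$. Put $h_*=h_{\rho_*,0}$, and let $f,g,\theta$ now refer to $h_*$. This map satisfies the open book conditions except at the origin $o$ of the chart. (In the paired case, $o$ denotes a pair of points.) We construct an odd contact form $\alpha$, equal to $\alpha_0$ near $o$, with $\{\alpha,h_*\}>0$ away from $o$.

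Extend $\alpha_0$ from a neighborhood of $o$ to an odd form $\beta$ that is positive on $h_*^{-1}(0)\setminus o$. Adding $k(f\,dg-g\,df)$ to $\beta$ adds $2k\,\beta\wedge df\wedge dg$ to $\beta\wedge d\beta$ along $h_*^{-1}(0)$. Take $k\ge0$ even, zero near $o$, and large outside a slightly larger neighborhood. Then, using (3), on some set $\{|h_*|\le\delta\}$:

- $\beta$ is contact;
- $\{\beta,h_*\}>0$ away from $o$;
- $\beta\wedge df\wedge dg\ge0$, with equality only where $df\wedge dg=0$.

Fix a page and a regular value $\delta'<\delta$ of $|h_*|$ on it. The compact part $\{|h_*|\ge\delta'\}$ of this page has no closed component, since one would persist in nearby open books. The form $\beta/|h_*|$ is positive on its boundary. It therefore extends over this part as a primitive of a positive area form, and the extension also works on nearby pages.

Patch these extensions by a partition of unity in $\theta$, multiply by $|h_*|$, and take the odd part. The result equals $\beta$ near $h_*^{-1}(0)$ and has positive bracket with $h_*$ away from $o$. Now apply (2) with $K$ large and with $\sigma$ rising from $0$ to $1$ in a short interval of small positive numbers. This gives $\alpha$.

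Choose a positive function $r$ with $r(-s)=r(s)$ and $r(s)=s^2$ for $|s|\ge1$. Define $\rho_\epsilon$ by replacing $\rho_*$ with $\epsilon^2r(z/\epsilon)$ on $|z|\le\epsilon$. Put $\phi_\epsilon(z)=\phi(z/\epsilon)$ for a fixed step $\phi$. Both $h_{\rho_\epsilon,0}$ and $h_{\rho_\epsilon,\phi_\epsilon}$ converge to $h_*$ in $C^1$ as $\epsilon\to0$.

For small $\epsilon$, the form $\alpha$ is adapted to both. This holds near $o$ by (3), and elsewhere because (1) depends only on the 1-jet of $h$. ∎

Write $h\sim h'$ for the equivalence relation generated by equivariant isotopy and paired positive stabilization.

**Lemma 2.2.** *If $h\sim h'$, then $h$ and $h'$ become equivariantly isotopic after paired positive stabilizations of each.*

*Proof.* Consider two paired stabilizations of one book. Move their four arcs into distinct pages, and perturb so that the endpoints are distinct. Plumbing takes place in an arbitrarily small neighborhood of the arc [GG], so the two stabilizations commute. Induction on a chain of stabilizations and destabilizations finishes the proof. Compare [LV2]. ∎

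## 3. Doubling partial open books

### Partial open books

A *sutured manifold* $(Y,\Gamma)$ is a compact oriented 3-manifold without closed components, whose boundary is divided into $R_+$ and $R_-$ by a multicurve $\Gamma$ meeting every boundary component. It is a *product* if it is $S\times[-1,1]$ with rounded corners and $\Gamma=\partial S\times\{0\}$. The surface $S$ may be disconnected. Gluing products along discs that each meet the sutures in one arc gives a product.

A *tunnel* is a tube around a band in $Y$ whose two ends lie in $\Gamma$. To *drill* it, remove the tube and replace the two ends of the band in $\Gamma$ by its two long edges. Removing a standard neighborhood of a Legendrian arc with endpoints on the dividing set has this form.

A tunnel is *trivial* if its band is obtained as follows. Take a neighborhood of a proper arc $d$ in $R_+$ or $R_-$, push it into $Y$, and insert one full twist with the handedness of the positive Hopf band. Drilling a trivial tunnel from one half of an open book and giving it to the other half is the usual description of positive stabilization along $d$; see [HKM, §3] and [LV1].

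A *partial open book* of $(Y,\Gamma)$ is a compact 3-dimensional submanifold $N$, possibly empty, with the following structure:

- $N\cap\partial Y$ consists of discs, called *feet*, each meeting $\Gamma$ in one arc;
- the frontier of $N$ carries sutures that continue the part of $\Gamma$ outside the feet;
- both $N$ and $V=\overline{Y\setminus N}$ are products.

A *stabilization* of $N$ adds to it a trivial tunnel of $V$.

We consider contact structures on $Y$ with convex boundary and dividing set $\Gamma$, up to deformation through such structures. We say that $N$ *supports* one if, after such a deformation, the frontier of $N$ is convex, the given sutures are the dividing sets after rounding edges, and $N$ and $V$ are tight.

**Theorem RG** (relative Giroux correspondence: [HKM, Theorems 1.1, 1.2 and §3]; see also [BHH, §1.2]). *Every such contact structure is supported by a partial open book. Any two supporting partial open books become isotopic in $(Y,\Gamma)$ after stabilizations.*

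### Mirrors

A *mirror* is a compact 3-dimensional submanifold $U\subset M$ with
$$U\cup\tau U=M,\qquad U\cap\tau U=\partial U.$$
We write $H=\partial U$. This surface contains $F$ and may be disconnected. Isotopies of mirrors are always equivariant. A *sutured mirror* is a mirror with sutures such that $\tau R_\pm=R_\pm$.

A real open book gives the product sutured mirror $U=\{g\le0\}$, with $R_\pm=H\cap\{\pm f\ge0\}$. Conversely, a product sutured mirror gives a real open book by reflecting its product structure. This book is unique up to equivariant isotopy, by the uniqueness of equivariant collars and of product structures [Wa, Lemma 3.5]. We identify the two notions.

In these terms, a paired stabilization replaces $U$ by $\overline{U\setminus Q}\cup\tau Q$, where $Q$ is a trivial tunnel of $U$ disjoint from $\tau Q$.

Let $U$ be any sutured mirror. A partial open book $N$ of $U$ is *admissible* if $N\cap\tau N=\emptyset$. This can be arranged by shrinking the feet and sliding them along $\Gamma$. The *double* of an admissible $N$ is
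$$D(N)=V\cup\tau N.$$
It is a sutured mirror, obtained by gluing two products along the feet of $\tau N$. So it is a real open book.

If an admissible $N\cup Q$ is a stabilization of $N$, then
$$D(N\cup Q)\text{ is a paired stabilization of }D(N). \tag{4}$$
Indeed, the arc $d\subset R_\pm(V)$ defining $Q$ can be pushed off the feet of $\tau N$, which meet $R_\pm$ in half-discs. Hence $Q$ is also trivial in $V\cup\tau N$.

An isotopy of $N$ need not preserve admissibility. The next lemma deals with this.

**Lemma 3.1.** *If two admissible partial open books are isotopic in $(U,\Gamma)$, their doubles are equivalent under $\sim$.*

*Proof.* Shrink the feet and regard them as points moving on $\Gamma$, one at a time. While the partial open book stays admissible, its double moves by an equivariant isotopy. It remains to move one foot across a point $q\in\Gamma$, where $q$ is either a fixed point of $\tau$ or the image of another foot.

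Work in a small half-ball around $q$. Draw $H$ as the horizontal $(x,y)$-plane, $\Gamma$ as the $x$-axis, and $U$ above it. Here the partial open book is a tunnel, the *leg*, descending to $\Gamma$. Let $N_-$ and $N_+$ be its positions with foot at $p_-<q$ and at $p_+>q$.

Choose $r_-<p_-$ and $r_+>p_+$ close to $p_-$ and $p_+$. We can arrange that $J=[r_-,p_-]\cup[p_+,r_+]$ is disjoint from $\tau J$ and from the images of the other feet.

Let $Q$ be a semicircular arch from $r_-$ to $r_+$ in the plane $y=0$. Give it the planar band with one uniform full twist, so that it is a trivial tunnel. One of its two sutures, say $s$, starts on the inner side of the arch at $r_-$, passes over the top of the tube at the apex, and ends on the inner side at $r_+$. Let the leg descend vertically and land on $s$ at the apex.

Slide the foot of the leg along $s$ to $r_-$, and then along $\Gamma$ to $p_-$. The foot makes half a turn around the tube, so the leg stays on one side of the plane $y=0$. The arch can now be tipped over to the other side, onto $R_+$ or $R_-$. Thus $Q$ is a trivial tunnel in the complement of the leg. Choose the twisting of the vertical leg so that the result is $N_-\sqcup Q$.

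Sliding the other way gives a leg with foot $p_+$, again with $Q$ trivial in its complement. The half-turn about the vertical axis through the apex exchanges the two slides. The two resulting legs therefore have the same twisting, so the second result is $N_+\sqcup Q$.

The slides touch $H$ only near $J$, so they can be performed together with their mirror images. Hence $D(N_-\sqcup Q)$ and $D(N_+\sqcup Q)$ are equivariantly isotopic. Now apply (4). ∎

Fix a real contact structure $\xi$. A mirror is *convex* if $H$ is a convex surface. If $X$ is a contact vector field pointing out of $U$, then so is the odd field $X-\tau_*X$. The odd outward contact fields form a convex set. Their dividing sets therefore make $U$ a sutured mirror, canonically up to isotopy.

For a convex mirror define
$$[U]=\text{the }\sim\text{-class of }D(N),$$
where $N$ is any admissible partial open book supporting $\xi|_U$. This is well defined by Theorem RG, (4) and Lemma 3.1. It is unchanged by isotopy through convex mirrors.

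Suppose a form defining $\xi$ is adapted to $h$. Along $H=\{g=0\}$, formula (1) says that the contact field with Hamiltonian $f$ is transverse to $H$. So $U=\{g\le0\}$ is convex, with dividing set $B$. It is a tight product [To], so we may take $N=\emptyset$. Thus
$$[\{g\le0\}]\text{ is the class of }h. \tag{5}$$

A *transfer* replaces a mirror $U$ by $U'=\overline{U\setminus Q}\cup\tau Q$. Here $Q\subset U$ is an interior ball or a tube around a proper arc, and $Q\cap\tau Q=\emptyset$. It is a *contact transfer* if $U$ is convex and $Q$ is a standard convex Darboux ball or a standard neighborhood of a Legendrian arc with endpoints on $\Gamma$. In that case $U'$ is convex after rounding edges.

**Lemma 3.2.** *A contact transfer does not change $[U]$.*

*Proof.* Choose a supporting partial open book $N$ of $\overline{U\setminus Q}$, with complement $V$. If $Q$ is a tube, slide the feet of $N$ off it. Arrange that $N\cup Q$ is disjoint from its image under $\tau$.

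Then $N\cup Q$ is a supporting partial open book of $U$, with complement $V$. Also $N$ is a supporting partial open book of $U'$, with complement $V\cup\tau Q$. This uses the fact that attaching contact 0- and 1-handles preserves tight products. Both doubles equal $V\cup\tau N\cup\tau Q$. ∎

## 4. Convex mirrors near Legendrian curves

Recall from [Gi1] that a surface with induced form $\beta$ is convex exactly when some function $u$ satisfies
$$\Omega(\beta,u):=u\,d\beta+\beta\wedge du>0.$$
The flow of an odd transverse contact field gives the boundary of a convex mirror a neighborhood $H\times\mathbb R$ in which
$$\tau(p,w)=(\tau p,-w),\qquad \xi=\ker(\beta+u\,dw),$$
with $\beta$ odd and $u$ even. We use two observations.

**Flexibility.** Suppose $\beta_1$ is odd and $\Omega(\beta_1,u)>0$. Gray's argument for the linear path from $\beta$ to $\beta_1$ is equivariant. It moves $U$ through convex mirrors to one described by $(\beta_1,u)$, and it is stationary on any open set where $\beta_1=\beta$. See also [OS1].

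**Gluing.** Let $c=\{y=0\}$ be a Legendrian multicurve on a surface. Suppose $u_0$ and $u_1$ both satisfy $\Omega(\beta,u_i)>0$ near $c$. Interpolating by a cutoff $\chi(y)$ produces the error term $(u_0-u_1)\,\beta\wedge d\chi$. This is $O(|y\chi'|)$, which can be made arbitrarily small with $\chi$ supported arbitrarily near $c$. So a surface is convex if its pieces cut along $c$ are convex.

In the same way, for fixed $u$, we can interpolate between two forms $\beta_0,\beta_1$ that vanish on $Tc$ and satisfy $\Omega(\beta_i,u)>0$. The error term is $u\,d\chi\wedge(\beta_0-\beta_1)$, which is again $O(|y\chi'|)$.

A closed curve on a surface is *pinned* if it is Legendrian, contains a singular point of the characteristic foliation, and all its singular points are nondegenerate sources or sinks. Sources and sinks then alternate along it. A multicurve is pinned if all its components are. The basic example is $\{y=0\}$ in the model
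$$\beta=\sin x\,dy-y\cos x\,dx,\qquad u=\cos x,\qquad x\in\mathbb R/2\pi n\mathbb Z, \tag{6}$$
where $n\ge1$ and $\Omega=(1+\cos^2x)\,dx\wedge dy$.

**Lemma 4.1.** *Let $U$ be a convex mirror. Let $c\supset F$ be an invariant multicurve in $H$, transverse to $\Gamma$, each of whose components meets $\Gamma$. After an isotopy through convex mirrors, each component of $c$ has a neighborhood (6). The singular points may be prescribed invariantly, one in each arc of $c\setminus\Gamma$. Alternatively, we can keep the mirror fixed near $F$ and obtain this conclusion along $c\setminus F$.*

*Proof.* The multicurve $c$ is nonisolating. Legendrian realization [Ho1, Theorem 3.7] gives a form $\beta_1$ vanishing on $Tc$ with $\Omega(\beta_1,u)>0$. Since $\tau$ reverses the orientation of $H$, the odd part of $\beta_1$ has the same two properties.

Choose coordinates near $c$, and rescale the contact form, so that $u=\cos x$. On a component of $F$ we can take $\tau(x,y)=(x,-y)$. On any other invariant component we can take $\tau(x,y)=(x+\pi n,-y)$, and $n$ is even because $u$ is even. In both cases the form (6) is odd. On two components exchanged by $\tau$, use (6) on one and reflect it.

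Glue these forms into $\beta_1$ and apply flexibility. For the last assertion, glue in the original $\beta$ near $F$. This is allowed because an odd form vanishes on $TF$. ∎

**Lemma 4.2.** *Let $U_0,U_1$ be convex mirrors. Suppose each component of $F$ meets their dividing sets in the same nonzero number of points. After isotopies through convex mirrors, $U_0=U_1$ near $F$, and $F$ is pinned.*

*Proof.* The dividing sets are transverse to $F$ because $u$ is even. Apply Lemma 4.1 with $c=F$. The two models give a germ $\psi$ of an equivariant coorientation-preserving contactomorphism along $F$ that takes $U_0$ to $U_1$. Using the symmetry $(x,y)\mapsto(-x,-y)$ of (6), we may assume that $\psi$ preserves each component of $F$ with its orientation.

Put $z=y\sin x+w\cos x$ and $p=2y\cos x-w\sin x$. Then $\beta+u\,dw=dz-p\,dx$ and $\tau(x,p,z)=(x,-p,-z)$.

Conjugating by the contact dilations $(x,p,z)\mapsto(x,sp,sz)$ deforms $\psi$ to a contactomorphism that is linear in $(p,z)$. Such a map is the 1-jet lift of $(x,z)\mapsto(\varphi(x),k(x)z)$ with $\varphi'>0$ and $k>0$. These lifts form a connected group.

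So $\psi$ is joined to the identity through equivariant contact germs. Cutting off their odd Hamiltonians by an even function extends this path to an equivariant contact isotopy of $M$. ∎

## 5. The class of a mirror is a smooth isotopy invariant

Fix a germ of a mirror along $F$ in which $F$ is pinned. Call a mirror *normalized* if it has this germ. In this section, all isotopies of mirrors are fixed near $F$.

**Proposition 5.1.** *Every normalized mirror is isotopic to a convex one. Isotopic normalized convex mirrors have the same class, whether or not the intermediate mirrors are convex.*

We use the following form of the isotopy discretization of Colin and Honda.

**Theorem BD** (bypass decomposition: [Ho2, §3.2.3]; see also [HT, §2]). *Let $\Delta$ be a compact oriented surface. Let $\Delta\times[0,1]$ carry a contact structure that is invariant in the second coordinate near $\partial\Delta\times[0,1]$. Suppose the top and bottom are convex with Legendrian boundary, and each boundary circle meets the dividing set. Then the structure is isotopic, relative to the boundary, to a finite stack of bypass attachments and invariant layers.*

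A bypass attachment is a contact 1-handle followed by a contact 2-handle [Oz]. So one can pass from the bottom to the top by isotopies through convex surfaces and attachments of such handles in the interior. Each surface in this process agrees near its boundary with a level $\Delta\times\{s\}$.

The difficulty in applying this to a mirror is that a bypass may meet its own image. We avoid this by moving only half of the surface at a time.

A *cut* of $H$ is the zero set $c$ of an odd function on $H$ having $0$ as a regular value. It contains $F$, and it divides $H$ into two surfaces $\Delta$ and $\tau\Delta$ with common boundary $c$. Cuts exist: take an odd normal coordinate near $F$ and extend it generically, as a section of a line bundle over $(H\setminus F)/\tau$.

**Lemma 5.2.** *Let $c$ be a finite union of pinned curves on a closed oriented surface in $M$. A $C^\infty$-small perturbation fixed near $c$ makes the surface convex. If the surface bounds a mirror, and $c$ is invariant and contains a cut, the perturbation can be made equivariant.*

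*Proof.* Choose a compact neighborhood $W_+\cup W_-$ of $c$. Here $W_+$ is a union of small repelling discs around the sources on $c$, and $W_-$ lies in the basins of the sinks on $c$. These properties persist under $C^1$-small changes of the characteristic vector field.

Take a small perturbation with Morse–Smale characteristic foliation [Gi1]. Cut it off inside $W_+\cup W_-$ so that it vanishes near $c$.

In the resulting foliation, closed orbits and saddle connections avoid $W_+\cup W_-$. Every half-orbit either converges to a source or sink on $c$, or eventually stays outside $W_+\cup W_-$. In the latter case it follows an orbit of the Morse–Smale foliation. So the new foliation is also Morse–Smale, and the surface is convex.

For the last assertion, keep the perturbed half $\Delta$, reflect it, and use gluing. ∎

**Lemma 5.3.** *Let $U_t$, $0\le t\le1$, be an isotopy of mirrors that is fixed near a pinned cut $c$. If $U_0$ and $U_1$ are convex, then $[U_0]=[U_1]$.*

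*Proof.* Let $X$ be an odd contact field on $M$ pointing out of $U_0$. Subdivide the isotopy and apply Lemma 5.2 at the subdivision points. This reduces us to the following situation. Both boundaries are graphs of odd functions $\varphi_0,\varphi_1$ in one equivariant tubular neighborhood $H\times\mathbb R$. Both functions vanish near $c$, and $\partial_w=X$ near $c\times\{0\}$.

Fix a thin collar of $c$ in $\Delta$. For small $\epsilon>0$, choose a function $\varphi<\min(\varphi_0,\varphi_1)$ on $\Delta$ that equals $-\epsilon$ on this collar and is bounded independently of $\epsilon$. The boundary of its graph is pinned, since $X$ is a contact field. Extend the graph over $H$ and apply Lemma 5.2. After a small perturbation fixed near the boundary, the graph of $\varphi$ over $\Delta$ is convex.

Apply Theorem BD to each of the two layers $\{\varphi\le w\le\varphi_i\}$ over $\Delta$. Every surface in the resulting two processes lies, near its boundary, at a level $w=-r$ with $0\le r\le\epsilon$. Move that surface by the time-$r$ flow of $X$.

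This flow is vertical near $c$, and for small $\epsilon$ it keeps the rest of the layers over the interior of $\Delta$. Each moved surface $S$ is therefore convex, is properly embedded in $\Delta\times\mathbb R$, and agrees with $\Delta\times\{0\}$ near $c$.

Since $\tau S$ lies in $\tau\Delta\times\mathbb R$, the union $S\cup\tau S$ is a smooth embedded surface and bounds a mirror. It is convex by gluing, which changes the dividing set only in an arbitrarily thin collar of $c$. The steps of each process act on these mirrors as follows:

- a convex isotopy of $S$ gives an isotopy through convex mirrors;
- a contact 1-handle gives a contact transfer;
- a contact 2-handle, being a 1-handle upside down, gives the inverse of a contact transfer.

The two processes start at the same mirror and end at $U_0$ and $U_1$. Lemma 3.2 gives $[U_0]=[U_1]$. ∎

*Proof of Proposition 5.1.* Let $U$ be a normalized mirror. Choose cuts $c_1,c_2$ that are transverse away from $F$. Then
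$$A:=c_1\cap c_2=F\sqcup P$$
with $P$ finite. An odd function on an invariant circle has a zero, so every invariant component of $c_i$ meets $A$. It follows that $\tau$ permutes the components of $c_i\setminus A$ freely.

Say that $U$ is *standard at $P$* if near each point of $P$ it is given by the model (6) near $(0,0)$, with $c_1$ and $c_2$ the two coordinate axes. By Darboux's theorem, an isotopy supported near $P$ achieves this.

**Step 1: pinning a cut.** *Suppose $U$ is standard at $P$. Then $c_i$ can be pinned by an equivariant isotopy compactly supported in any given neighborhood of $c_i\setminus A$ in $M\setminus A$.*

Work on one component of $c_i\setminus A$ from each pair, and reflect. Approximate it, relative to its ends, by a Legendrian curve with many zigzags. The twisting of $\xi$ relative to the surface is then as negative as we like. So we can rotate the surface around the curve until it turns monotonically relative to $\xi$, in the same sense as in (6), and slowly at the tangencies.

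Near a tangency we can arrange that $\xi=\ker(dz-p\,dx)$ and the surface is $z=a(x)p$, with $0<a'<1$. The characteristic foliation is directed, up to sign, by $a\,\partial_x+(1-a')p\,\partial_p$. So each singular point is a nondegenerate source or sink, and the curve is pinned.

Step 1 and Lemma 5.2 prove the first assertion of the proposition.

**Step 2: fixing the isotopy near $P$.** For the second assertion, pull $\xi$ back by the given isotopy. We then have one mirror $U$ and a path $\xi_t$ of real contact structures, constant near $F$. The mirror is convex for $\xi_0$ and $\xi_1$, and we must compare the two resulting classes.

For each of $\xi_0$ and $\xi_1$, make equivariant finger moves of the dividing set away from $F$. Arrange that it is transverse to $c_1$, meets every component of $c_1$, and leaves the points of $P$ in distinct arcs of $c_1\cap R_+$. By Lemma 4.1 and uniqueness of collars, we may then assume:

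- $c_1$ is pinned for both structures;
- $\xi_0=\xi_1$ near $P$, and $U$ is standard there.

At $p\in P$, the parametric Darboux theorem gives germs of diffeomorphisms $\psi_t$ fixing $p$, with $\psi_0=\mathrm{id}$ and $\psi_t^*\xi_t=\xi_0$. The coorientation-preserving contact germs form a connected group. This group contains a loop of rotations generating $\pi_1GL_3^+(\mathbb R)$. After composing with a path of contact germs, we may therefore assume that $\psi_t$ is a contractible loop.

This loop extends to a loop of diffeomorphisms supported in a small ball. Pull $\xi_t$ back by it and by its mirror image. After doing this for each pair of points of $P$, the path is constant near $A$ and has the same endpoints.

Let $G$ be the group of time-one maps of equivariant isotopies compactly supported in $M\setminus A$. Gray's theorem gives $e_1\in G$ with $e_1^*\xi_0=\xi_1$. From now on we use the structure $\xi_0$. We must show that $[U]=[e_1U]$.

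**Step 3: alternating between the cuts.** Define $G_i\subset G$ in the same way as $G$, using $M\setminus c_i$. The two sets $M\setminus c_i$ cover $M\setminus A$. By the fragmentation lemma [Ba], applied in the manifold $(M\setminus A)/\tau$, the subgroups $G_1$ and $G_2$ generate $G$.

Say that $e\in G$ *pins* $c_i$ if $e(c_i)$ is pinned in $e(H)$. In that case put
$$\langle e\rangle_i=[ekU],$$
where $k\in G_i$ is any element making $ekU$ convex. Such a $k$ exists by Lemma 5.2, and the class does not depend on $k$ by Lemma 5.3. We have:

1. $\langle ek\rangle_i=\langle e\rangle_i$ for all $k\in G_i$.
2. If $e$ pins both cuts, then $\langle e\rangle_1=\langle e\rangle_2$. This follows from Lemma 5.2 applied to $c_1\cup c_2$.

Now let $e\in G$ be arbitrary. By Step 1 there are $k\in G_2$ and $l\in G_1$ such that $ek$ pins $c_1$ and $el$ pins $c_2$. If $k$ and $l$ have disjoint supports, then $ekl=elk$ pins both cuts. Hence
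$$\langle ek\rangle_1=\langle ekl\rangle_1=\langle elk\rangle_2=\langle el\rangle_2. \tag{7}$$

The supports of any two choices of $k$ miss $c_2$, so Step 1 provides an $l$ whose support is disjoint from both. The same holds with the roles of $k$ and $l$ exchanged. Thus $\langle ek\rangle_1$ and $\langle el\rangle_2$ are independent of all choices and are equal. Call their common value $I(e)$.

The first expression in (7) shows that $I$ is invariant under right multiplication by $G_2$. The last shows the same for $G_1$. So $I$ is constant on $G$.

Both $\mathrm{id}$ and $e_1$ pin $c_1$ and give convex mirrors. Therefore $[U]=I(\mathrm{id})=I(e_1)=[e_1U]$. ∎

## 6. Proof of Theorem A

**Proposition 6.1.** *All normalized convex mirrors have the same class.*

*Proof.* By Proposition 5.1, the class extends to an isotopy invariant of all normalized mirrors.

It is also invariant under an arbitrary transfer along $Q\subset U$. First isotope $U$ to be convex, carrying $Q$ along. If $Q$ is a ball, shrink it to a Darboux ball. If $Q$ is a tube, move its ends through $H\setminus F$ to the dividing set, keeping them distinct in the quotient, and make its core Legendrian. These moves extend to equivariant isotopies preserving $U$. Now Lemma 3.2 applies.

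Finally, write two normalized mirrors as $\{g_0\le0\}$ and $\{g_1\le0\}$, where $g_0,g_1$ are odd, have $0$ as a regular value, and agree near $F$. Join them by a path of odd functions that is constant near $F$ and generic elsewhere. This is possible because odd functions on $M\setminus F$ are sections of a line bundle over the quotient.

The zero set is regular except at finitely many times. At each of those times it undergoes Morse modifications at a pair of points exchanged by $\tau$. If the mirror gains a handle of index $0$ or $1$ at one of these points, the modification is a transfer. If the index is $2$ or $3$, it is the inverse of a transfer. So the class is constant along the path. ∎

*Proof of Theorem A.* By [OS2] and Lemma 2.1, the map $h\mapsto\xi(h)$ is well defined on stable classes and is surjective.

Suppose $h_0$ and $h_1$ support equivariantly isotopic structures. Let $L$ be a component of $F$. In either book, $L$ meets the interior of a real page $S$. In the connected surface $S/\tau$, join $L$ to a non-fixed point of the binding by an embedded arc whose interior avoids the boundary. Its preimage is an arc for a crossing stabilization at $L$.

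This stabilization raises $|B\cap L|$ by two and does not affect the other components of $F$. The numbers $|B\cap L|$ are even, since $B$ separates the two real pages. So after crossing stabilizations, each component of $F$ meets both bindings in the same nonzero number of points. We skip this step if the condition already holds.

By Lemma 2.1 and an equivariant isotopy, both books now have adapted forms defining the same $\xi$. Their mirrors are convex. By Lemma 4.2, we can normalize them with the same germ along $F$ without changing their classes. Proposition 6.1 and (5) show that the two books are equivalent under $\sim$. By Lemma 2.2, they become equivariantly isotopic after paired positive stabilizations. ∎

## 7. Applications

### Proof of Theorem B

We adapt the strategy of [GG]. By Smith theory, $F$ is a knot. It is Legendrian for every real contact structure. For a real open book $h$, define two integers:

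- $t(h)$, the Thurston–Bennequin number of $F$ in $\xi(h)$;
- $d(h)$, the Hopf invariant of the plane field $\xi(h)$ in a fixed trivialization of $TM$.

The involution preserves the orientation of $F$ and reverses that of $\xi(h)$. So the rotation number of $F$ is zero, and $t(h)$ is odd.

Let $2n=|B\cap F|$, and let $\lambda\in\mathbb Z$ be the framing of $F$ given by the convex surface $H=\{g=0\}$. Then $t=\lambda-n$ by [Ho1]. A positive crossing stabilization fixes $t$ and raises $n$ by one, so it raises $\lambda$ by one. The negative model differs only in orientation, so it raises $n$ by one and lowers $\lambda$ by one. Thus a negative crossing stabilization lowers $t$ by two. Given $h_0$ and $h_1$, we can therefore arrange that $t(h_0)=t(h_1)$.

By the equivariant neighborhood theorem [OS1], the two structures then agree near $F$ after an equivariant isotopy. Let $E$ be the complement of a thin invariant open tube around $F$, and put $Z=E/\tau$. Real plane fields on $E$ are sections of an $S^2$-bundle over $Z$. The primary obstruction to a homotopy relative to $\partial Z$ lies in
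$$H^2(Z,\partial Z;\mathbb Z^-)\cong H_1(Z;\mathbb Z^-),$$
where $\mathbb Z^-$ is the sign local system of the double cover.

This group vanishes. Indeed, there is an exact sequence
$$H_2(Z;\mathbb Z)\to H_1(Z;\mathbb Z^-)\to H_1(E;\mathbb Z)\to H_1(Z;\mathbb Z).$$
The last map is injective, because $\tau$ acts trivially on $H_1(E)=\mathbb Z$. The first group is torsion-free because $Z$ has a 2-dimensional spine, and it has rank zero because $H_2(E;\mathbb Q)=0$.

After a homotopy, the two sections therefore differ only in a ball, by some $m\in\pi_3(S^2)=\mathbb Z$. Their lifts differ by $m$ in each of two balls, since $\tau$ preserves orientation and the antipodal map acts trivially on $\pi_3(S^2)$. Hence
$$d(h_0)-d(h_1)=\pm2m. \tag{8}$$

Every negative Hopf plumbing changes $d$ by the same unit [GG]. So a negative paired stabilization changes $d$ by two, and it leaves $t$ unchanged. By (8), we can use such stabilizations to make the values of $d$ equal as well.

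Now make one more negative paired stabilization of each book, along a small boundary-parallel arc. This is a connected sum, at two binding points exchanged by $\tau$, with two copies of the negative Hopf open book of $S^3$. That book supports an overtwisted structure. Contact connected sum is local, so it can be performed at one point and reflected. Both quotient contact structures are therefore overtwisted away from $F$.

The new books still have equal $t$ and $d$. Applying (8) to them gives $m=0$, so the quotient plane fields are homotopic relative to $\partial Z$. Overtwisted contact structures on a connected manifold that agree near the boundary and are homotopic relative to it are isotopic relative to it. This is [El], in the form of [BEM], which allows non-coorientable structures.

Lifting this isotopy shows that the two real contact structures are equivariantly isotopic. Theorem A finishes the proof. ∎

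### The real structures on $S^1\times S^2$

Up to conjugacy there are four real structures $s_1,\dots,s_4$ with nonempty fixed set on $S^1\times S^2$. Cengiz and Öztürk state that the tight contact structure is real for three of them, and ask about the fourth. The cases $s_1$ and $s_2$ are immediate. The other two are defined in [CO, §6.1] on $[-1,1]\times S^2$, with the ends glued by $(x,y,z)\mapsto(-x,-y,z)$. There $s_3(t,x,y,z)=(t,x,-y,-z)$, while $s_4$ acts antipodally on the sphere $t=\frac12$ and exchanges its sides.

**Proposition 7.1.** *There is a tight real contact structure for $s_3$, and there is none for $s_4$.*

So exactly three of the four involutions admit one. We use the coordinate definitions just quoted. The surgery discussion in [CO] assigns the tight structure to $s_4$, and the two labels appear to be interchanged there.

*Proof.* The form $\pm z\,dt+x\,dy-y\,dx$, with the sign that makes it positive, defines the standard tight structure on $\mathbb R\times S^2$. It is invariant under the gluing map and odd under $s_3$.

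For $s_4$, the proof of the first assertion of Proposition 5.1 takes place near the surface, so it applies to the sphere $t=\frac12$. For any real contact structure, we can thus make this sphere convex by an equivariant isotopy, with $R_+$ invariant. If the structure were tight, Giroux's criterion would force $R_+$ to be a disc. But an involution of a disc has a fixed point. ∎
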